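# Temperature and Feshbach loss coefficients from a single dispersive decay measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dispersive probing follows the decay of an ultracold gas near a Feshbach resonance in one experimental run, but the inferred loss coefficient is biased by the temperature change that the loss itself causes. We show that this change can be recovered from the decay curve, with no model of the resonance. For a rethermalizing gas with two-body loss in a harmonic trap, $6(\dot T/T)^2=-N\,d^2(1/N)/dt^2$ for every energy dependence of the inelastic rate. We extend this identity to arbitrary mixtures, one-body loss and background heating, and give conditions under which it can be inverted uniquely when the probe coupling depends on temperature. One run then determines $T(t)$ and the loss coefficient at every temperature visited. For a narrow resonance, two successive half-lives give the resonance position without a thermal shift. We also bound the loss coefficient using only the initial and final atom numbers and temperatures.

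## I. Introduction

Atom loss is the most widely used signature of a magnetic Feshbach resonance [1]. Off-resonant light can record it repeatedly in one sample, either in free space [2] or in a cavity [3]. Sawyer *et al.* [2] used this to find four resonances of $^{87}$Rb and to measure the two-body loss coefficient $K_{21}$ around each. Their analysis held the temperature at $1.4~\mu$K, although the cloud reached up to $2.3~\mu$K. At the three strongest peaks their coefficients fell well below coupled-channels predictions. They attributed this to heating and left its treatment open. The difficulty is that $K_{21}$ cannot be extracted without $T(t)$, while $T(t)$ depends on the unknown energy dependence of the loss.

The usual remedy is to assume that energy dependence. Coupled equations for number and temperature have been developed for constant coefficients [4], with closed solutions for any number of colliding particles [5]. They have also been developed for power laws [6–8] and for narrow resonances of specified shape [9–11], and such equations remain in use in current molecular experiments [12]. Alternatively the temperature is measured separately, which has recently become possible with little destruction through optical spectra [13]. The closest precedent for our work is that of Fletcher *et al.* [14]. They measured the apparent order of a three-body decay and its heating exponent independently, and combined the two to infer a power law for the loss coefficient.

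Here we show that these two measurements are not independent. An identity that contains no collision parameters links the curvature of the decay to the rate of temperature change at every instant. It lets us recover the whole function $K_{21}(T)$, over the range visited, with neither a line-shape model nor a temperature time series. The energy balance we start from is that of Refs. [4, 6, 9]. The idea of writing selective removal as a gradient flow comes from Fisher's theorem of natural selection and its geometric formulations [15]. To our knowledge the resulting identity for trapped gases, its inversion and the bounds below are new. The work is analytical, and we report no new data.

## II. Physical setting

### A. Trapped sample

We consider a nondegenerate gas in a deep three-dimensional harmonic trap, held at fixed magnetic field for $0\le t\le t_f$. The component populations are $N_i$, and $N=\sum_iN_i$. As in Refs. [4, 5], elastic collisions are assumed to maintain a Boltzmann distribution at a common temperature $T(t)$. We write $\beta=1/k_BT$ and $u=\ln(T/T_0)$. The initial state, with temperature $T_0$, is known. An absorption image at the end of the run, as taken in Ref. [2], gives the final temperature $T_f$.

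### B. Loss processes

Inelastic collisions between components $i$ and $j$ occur at the rate $W_{ij}=K_{ij}N_iN_j/V$, and their products leave the trap without further collisions. Here $V=(2\pi)^{3/2}\sigma_x\sigma_y\sigma_z\propto T^{3/2}$, with $\sigma_{x,y,z}$ the $1/e$ cloud radii. Each coefficient is a thermal average over the collision energy $E$,

$$K(T)=\frac{2\beta^{3/2}}{\sqrt\pi}\int_0^\infty \sqrt E\,k(E)\,e^{-\beta E}\,dE. \tag{1}$$

We assume only that $k(E)\ge0$ and that the integral is finite for all $T$. Overlapping resonances, $p$-wave doublets and interference with a background are therefore included. We also allow constant one-body loss rates $\Gamma_i$ and a constant background contribution $\eta$ to $\dot T/T$, calibrated off resonance.

We call the sample *symmetric* if $\Gamma_i=\eta=0$ and it is either a single species or an equal mixture with only intercomponent loss. Then

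$$\dot N=-R(T)N^2, \tag{2}$$

with $R=K_{21}/2V$ for the mixture.

### C. Dispersive probe

After offsets are subtracted and gains normalized, component $i$ gives the signal $A_i=C(T)N_i$, and we set $A=\sum_iA_i$. Unless stated otherwise, every component is probed. For a symmetric sample one trace suffices.

For a Gaussian beam of waist $w_0$ the coupling is [2]

$$C(T)\propto\big[(1+T/T_x)(1+T/T_y)\big]^{-1/2},\qquad k_BT_{x,y}=m\omega_{x,y}^2w_0^2/4. \tag{3}$$

We define $c=-d\ln C/d\ln T$. A *wide* probe has $c=0$, and a *focused* probe has $c>0$. Equation (3) always gives $c<1$. For the apparatus of Ref. [2] it gives $c<1/2$ at all the temperatures observed.

## III. Recovering temperatures and decay coefficients

For any set of two-body loss channels, with any energy dependence, the populations obey (App. A)

$$Q[N]\equiv\frac1N\Big(\ddot N-2\sum_i\frac{\dot N_i^2}{N_i}-\sum_i\Gamma_i\dot N_i\Big)=6\,\dot u\,(\dot u-\eta). \tag{4}$$

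No $K_{ij}$ appears in this equation. The reason is that one quantity, the energy carried off by a lost pair, controls both how the loss changes the temperature and how the temperature changes the loss.

### A. Wide probe

A wide probe measures the left side of Eq. (4) directly, so

$$\ln\frac{T(t)}{T_0}=\frac{\eta t}{2}\pm\int_0^t\sqrt{\frac{\eta^2}{4}+\frac{Q[N]}{6}}\;dt', \tag{5}$$

with the root continued analytically through any zeros. There are at most two candidate histories, and $T_f$ selects between them unless they meet at $t_f$.

For a symmetric sample $T$ is monotonic, and the reconstruction is

$$T(t)=T_0\exp\left[\pm\int_0^t\sqrt{-\frac N6\,\frac{d^2}{dt'^2}\frac1N}\;dt'\right],\qquad K_{21}\big(T(t)\big)=2V\big(T(t)\big)\frac{d}{dt}\frac1N. \tag{6}$$

The final image is needed only to say whether the cloud heated or cooled. That information cannot be dispensed with, since $k\propto E$ and $k\propto E^2$ give identical decay curves with opposite signs in Eq. (6) (see Sec. IV).

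### B. Focused probe

A focused probe mixes atom loss with thermal expansion. To separate them, we form from the measured signals

$$q(t)=Q[A],\qquad b(t)=\frac{2\dot A+\sum_i\Gamma_iA_i}{A}, \tag{7}$$

where $Q[A]$ is the expression in Eq. (4) with $A_i$ in place of $N_i$. In App. B we prove that **the signals, together with $T_0$ and $T_f$, determine $T(t)$ uniquely** in each of two cases.

*(i) Any smooth coupling with $c>0$, provided that $q\ge0$ and $\eta b\le0$ throughout the hold.* Both conditions can be checked on the data. For a symmetric sample they say that $1/A$ is concave in time.

*(ii) A power-law coupling $C\propto T^{-c}$, with no condition on the data.* In this case $\psi=C^{1+6/c^2}$ solves the linear equation

$$\ddot\psi-\Big(b-\frac{6\eta}{c}\Big)\dot\psi-\Big(1+\frac{6}{c^2}\Big)q\,\psi=0, \tag{8}$$

with both end values known.

Case (i) covers the loss peaks, where the constant-temperature analysis fails. To see this, define the mean collision energy of the lost pairs,

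$$\varepsilon(T)=\frac{\int_0^\infty E^{3/2}k(E)e^{-\beta E}dE}{\int_0^\infty E^{1/2}k(E)e^{-\beta E}dE}. \tag{9}$$

For a symmetric sample and the Gaussian probe of Eq. (3), $q\ge0$ whenever

$$\varepsilon\le\Big(3-\frac{3c}{2}\Big)k_BT. \tag{10}$$

A resonance at energy $E_r>0$ that is narrow compared with $k_BT$ and $E_r$ has $\varepsilon\to E_r$. If inelastic decay dominates its width, then $K\propto E_r^{l+1/2}e^{-\beta E_r}$ in partial wave $l$, which peaks at $E_r=(l+\tfrac12)k_BT$. At both the $s$-wave and $p$-wave peaks, Eq. (10) therefore holds initially for any beam waist. It continues to hold as the cloud heats.

### C. What one run determines

Once $T(t)$ is known, so are the populations $N_i=A_i/C$. For the mixture of Ref. [2], where $K_{11}$ is negligible, the event rates are

$$W_{21}=-\dot N_1-\Gamma_1N_1,\qquad 2W_{22}=-\dot N_2-\Gamma_2N_2-W_{21}.$$

These give both $K_{21}(T)$ and $K_{22}(T)$ at every temperature visited.

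If $T$ is not constant, the run also determines each $k(E)$ almost everywhere. Indeed, $\beta^{-3/2}K$ is a Laplace transform, so it is analytic and is fixed by its values on an interval, and the Laplace transform is injective [16]. This last statement concerns uniqueness only, since Laplace inversion is unstable under noise.

Reference [2] probed only one component, in the presence of backgrounds that affect the two unequally. We treat that configuration in App. B 3, where the unknown function $K_{21}(T)$ again drops out. A wide probe leaves at most two candidate histories under a nondegeneracy condition. A focused probe leaves one unknown number, for which $T_f$ supplies an equation. We have not proved that this equation always has a single root.

## IV. Locating Feshbach resonances

For a symmetric sample, define the heating exponent $h=-d\ln T/d\ln N$ and the apparent order of the decay, $\nu=d\ln|\dot N|/d\ln N$. Appendix A gives

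$$h=\frac{3-\beta\varepsilon}{6},\qquad \nu=2+6h^2. \tag{11}$$

The shape of the decay thus measures the collision energy at which atoms are being lost. Some instantaneous values are:

| Loss process | $\varepsilon/k_BT$ | $h$ | $\nu$ |
|---|---|---|---|
| Constant $k$ | $3/2$ | $1/4$ | $19/8$ |
| $k\propto E$ | $5/2$ | $1/12$ | $49/24$ |
| $k\propto E^2$ | $7/2$ | $-1/12$ | $49/24$ |
| Narrow $s$-wave resonance at its peak | $1/2$ | $5/12$ | $73/24$ |

The first row reproduces the $t^{-8/11}$ decay of Ref. [5]. The last has $\nu\simeq3.04$, so a purely two-body resonance can be mistaken for three-body recombination if heating is ignored.

Equation (11) can be used without differentiating the data. Let $t_1$ be the time in which $N$ halves, and $t_2$ the further time in which it halves again. At some instant during these two intervals (App. C),

$$\varepsilon=k_BT\left[3\mp\sqrt{6\log_2\frac{t_2}{2t_1}}\,\right], \tag{12}$$

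with the upper sign for heating.

In the narrow-resonance limit $\varepsilon=E_r$ is constant, and the dynamics can be integrated. With $r=N_0/N$ and $T_*=E_r/3k_B$,

$$T(r)=T_*+(T_0-T_*)\sqrt r,\qquad t(r)\propto\int_1^rT(r')^3\,e^{3T_*/T(r')}\,dr'. \tag{13}$$

On the heating side, $0<E_r<3k_BT_0$, the ratio $t_2/t_1$ is a strictly decreasing function of $E_r/k_BT_0$ alone. It depends on neither the resonance strength nor the atom-number calibration. A single hold at field $B$ therefore gives $E_r$, and hence the threshold crossing

$$B_0=B-E_r/\delta\mu,$$

where $\delta\mu=dE_r/dB$ is taken as known. By comparison, the maximum of a loss spectrum requires a scan over fields and is displaced from $B_0$ by $(l+\tfrac12)k_BT/\delta\mu$. The initial search for the resonance still requires sweeps such as those of Ref. [2].

For $n$-body loss of one species the same derivation gives

$$\nu=n+3nh^2, \tag{14}$$

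which can be compared with published numbers. At unitarity, Ref. [14] reports $1/h=1.94\pm0.09$ and a three-body coefficient proportional to $T^{-1.7\pm0.3}$. These correspond to a fitted decay order $\nu\simeq3+4.7/1.94\simeq5.4$. From this order alone Eq. (14) gives $h\simeq0.52$, and their thermometry gave $h=0.52\pm0.02$.

## V. Bounds on decay coefficients

If a trace is too noisy to resolve its curvature, its end points still constrain the loss coefficient. For a symmetric sample, let $R_0=R(T_0)$ and define

$$\rho=\frac{N_0}{N_f},\qquad \tau=\frac{T_f}{T_0},\qquad h_0=\frac{\tau-1}{2(\sqrt\rho-1)}.$$

Any probe provides these quantities, since $N_f=A(t_f)/C(T_f)$. For every $k(E)\ge0$ (App. C),

$$R_0N_0t_f\ \ge\ \frac{\rho^{1+6h_0^2}-1}{1+6h_0^2}\ \ge\ \rho-1. \tag{15}$$

If the cloud heats, then $\tau\le\sqrt\rho$ and also

$$R_0N_0t_f\ \le\ \rho\tau^3-\frac{3\tau^5+2}{5}. \tag{16}$$

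The upper and lower bounds coincide at $\tau=1$ and at $\tau=\sqrt\rho$.

A constant-temperature analysis of the same end points sets $R_0N_0t_f=\rho-1$. It therefore underestimates $K_{21}(T_0)$ whenever the temperature changes, even if the cloud cools and contracts. This is the sign of the discrepancy found in Ref. [2].

As an illustration, suppose that half the atoms are lost while the temperature rises by one third. Then $K_{21}(T_0)$ lies between $1.48$ and $1.82$ times the constant-temperature value, whatever the line shape.

## VI. Conclusion

The decay curve of a rethermalizing trapped gas contains its temperature history. Under the conditions of Sec. III, one dispersively monitored run gives that history and the loss coefficients along it, with no assumption about the resonance. This removes the constant-temperature approximation of Ref. [2] without introducing the assumed energy dependence used in Refs. [4–11].

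The results are exact within the model of Sec. II. That model omits quantum degeneracy and secondary collisions of the loss products, and it includes evaporation only as a calibrated background (App. B 3). Appendix D gives the leading effect of incomplete rethermalization. We have not reanalyzed the data of Ref. [2], and we do not claim that heating explains their entire discrepancy. With a wide probe, however, each run tests the model, because Eq. (5) predicts the magnitude of the temperature change that the final image measures.

## Appendix A: Model for the decay

Component $i$ has the phase-space density $f_i=N_ie^{-\beta H_i}/Z_i$, where $H_i$ is the single-particle energy and $Z_i\propto T^3$. At fixed $N_i$,

$$\partial\ln f_i/\partial u=\beta H_i-3. \tag{A1}$$

Let channel $\alpha$ remove $n_\alpha$ atoms, of which $n_{\alpha i}$ belong to component $i$. Its event rate $W_\alpha$ is the integral of a temperature-independent kernel against one factor $f_i$ for each removed atom. If $\bar E_\alpha$ is the mean total energy removed per event, Eq. (A1) gives

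$$\frac{\partial W_\alpha}{\partial\ln N_i}=n_{\alpha i}W_\alpha,\qquad \frac{\partial W_\alpha}{\partial u}=(\beta\bar E_\alpha-3n_\alpha)W_\alpha. \tag{A2}$$

The number and energy balances are

$$\dot N_i=-\sum_\alpha n_{\alpha i}W_\alpha-\Gamma_iN_i,$$

$$\frac{d}{dt}(3Nk_BT)=-\sum_\alpha\bar E_\alpha W_\alpha-3k_BT\sum_i\Gamma_iN_i+3Nk_BT\eta.$$

Subtract $3k_BT\dot N$ from the second equation and introduce the total event rate $\Omega=\sum_\alpha W_\alpha$. By Eq. (A2),

$$\dot N_i+\Gamma_iN_i=-\frac{\partial\Omega}{\partial\ln N_i},\qquad 3N(\dot u-\eta)=-\frac{\partial\Omega}{\partial u}. \tag{A3}$$

At fixed field $\Omega$ has no explicit time dependence, so the chain rule gives

$$\dot\Omega=-\sum_i\frac{\dot N_i}{N_i}(\dot N_i+\Gamma_iN_i)-3N\dot u(\dot u-\eta). \tag{A4}$$

If all channels are two-body, then $2\Omega=-\dot N-\sum_i\Gamma_iN_i$. Differentiating this and inserting Eq. (A4) proves Eq. (4).

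For one species with $n$-body loss and no backgrounds, $n\Omega=-\dot N$. Equation (A4) becomes $\ddot N=n\dot N^2/N+3nN\dot u^2$, which is Eq. (14) because $\nu=N\ddot N/\dot N^2$.

The coefficients in Eq. (1) are analytic in $T$, so solutions of Eq. (A3) are analytic in $t$. Equation (4) fixes $(\dot u-\eta/2)^2$. Two real analytic functions with the same square on an interval agree up to one overall sign, which proves Eq. (5).

For a symmetric sample, $\Omega=RN^2/2$ with $R\propto\beta^3\int\sqrt E\,k\,e^{-\beta E}dE$. Hence $d\ln R/du=\beta\varepsilon-3$. In terms of $\ell=\ln(N_0/N)$, Eq. (A3) gives

$$\frac{du}{d\ell}=h=\frac{3-\beta\varepsilon}{6},\qquad \frac{d\ln R}{d\ell}=-6h^2. \tag{A5}$$

This proves Eq. (11). The first equation is scalar and autonomous, so $h$ never changes sign along a solution.

Finally, $\varepsilon\ge0$. Differentiating Eq. (9) gives $d\varepsilon/dT=\mathrm{Var}(E)/k_BT^2\ge0$, where the variance is taken over the lost pairs. Therefore

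$$h\le\tfrac12,\qquad \frac{dh}{du}=\frac{\beta\varepsilon}{6}-\frac{1}{6k_B}\frac{d\varepsilon}{dT}\le\tfrac12-h. \tag{A6}$$

## Appendix B: Inversion of the dispersive signal

### 1. Uniqueness for a focused probe

Let $s=-\ln C$, so that $N_i=A_ie^s$ and $\dot u=\dot s/c$. Substitution gives

$$Q[N]=q+\ddot s-\dot s^2-b\dot s.$$

Equation (4) becomes

$$\ddot s=\Big(b-\frac{6\eta}{c}\Big)\dot s+\Big(1+\frac6{c^2}\Big)\dot s^2-q, \tag{B1}$$

where $c$ is a known function of $s$, and $s$ is known at both ends of the hold. Define

$$F(s)=\exp\Big[-\int^s\Big(1+\frac{6}{c^2}\Big)ds'\Big],\qquad \theta(s)=\int^sF\,ds',\qquad \Phi(s)=\int^s\frac Fc\,ds'.$$

The function $F$ decreases with $s$, while $\theta$ and $\Phi$ increase. With $p(t)=\exp(-\int_0^tb\,dt')$, Eq. (B1) reads

$$\frac{d}{dt}(p\dot\theta)+6\eta p\dot\Phi+pqF=0. \tag{B2}$$

*Case (i).* Suppose that two different solutions have the same end values, and let $\Delta$ denote their difference. After relabeling, there is an interval $(t_a,t_b)$ on which $\Delta\theta>0$, with $\Delta\theta=0$ at both ends. On this interval $\Delta\Phi>0$ and $\Delta F<0$.

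Uniqueness for the initial-value problem (B1) forbids $\Delta\dot\theta=0$ at either end. Thus $\Delta\dot\theta(t_a)>0>\Delta\dot\theta(t_b)$. Integrating the difference of Eq. (B2), and using $\dot p=-bp$, gives

$$\big[p\,\Delta\dot\theta\big]_{t_a}^{t_b}+\int_{t_a}^{t_b}p\,\big(6\eta b\,\Delta\Phi+q\,\Delta F\big)\,dt=0.$$

The first term is negative. The integral is nonpositive when $\eta b\le0$ and $q\ge0$. This is a contradiction.

*Case (ii).* For constant $c$ we have $F\propto\psi$ and $\dot F=-(1+6/c^2)\dot\theta$, so Eq. (B2) is Eq. (8). The true solution $\psi$ is positive.

For any other solution $\psi_1$, the derivative of $\psi_1/\psi$ is their Wronskian divided by $\psi^2$. The Wronskian either vanishes identically or never vanishes. Since the ratio equals one at both ends, it must vanish identically, and $\psi_1=\psi$.

### 2. The condition $q\ge0$

For a symmetric sample let $\gamma=-\dot N/N$. Equation (A5) gives

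$$\dot u=h\gamma,\qquad \dot\gamma=-\gamma^2(1+6h^2),\qquad \dot A/A=-\gamma(1+ch).$$

Since $q=\frac{d}{dt}(\dot A/A)-(\dot A/A)^2$, it follows that

$$\frac q{\gamma^2}=(1+ch)(6h^2-ch)-h^2\frac{dc}{du}-ch\frac{dh}{du}.$$

For Eq. (3), $c=(a_x+a_y)/2$ with $a_j=T/(T+T_j)$. Hence

$$dc/du=c-(a_x^2+a_y^2)/2\le c-c^2.$$

For $h\ge0$, this inequality and Eq. (A6) give

$$q/\gamma^2\ge h\big(6h-\tfrac32c+6ch^2\big).$$

The right side is nonnegative for $h\ge c/4$, which is Eq. (10).

### 3. One probed component with calibrated backgrounds

Let $W=W_{21}$ and write

$$\dot N_1=-W-D_1,\qquad \dot N_2=-W-D_2,\qquad 3N\dot u=-\partial W/\partial u+P. \tag{B3}$$

The background terms $D_1$, $D_2$ and $P$ are known analytic functions of $N_1$, $N_2$ and $T$. The chain rule for $W$ gives

$$\dot W=W\Big(\frac{\dot N_1}{N_1}+\frac{\dot N_2}{N_2}\Big)+(P-3N\dot u)\,\dot u, \tag{B4}$$

which does not contain $K_{21}(T)$.

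In the model of Ref. [2], the probe transfers atoms at a rate $\widetilde\Gamma$ to a spectator population $\widetilde N$. Thus $d\widetilde N/dt=\widetilde\Gamma N_2$ with $\widetilde N(0)=0$, and the signal is $A=C(N_2+\widetilde N)$. Treating the spectators as thermally decoupled and $K_{22}$ as constant, we have

$$D_1=0,\qquad D_2=\widetilde\Gamma N_2+\frac{2K_{22}N_2^2}{V},\qquad P=\frac{3K_{22}N_2^2}{2V}+3N\eta.$$

For a wide probe, the signal and the linear equation for $\widetilde N$ give $N_2(t)$. Inserting $W=-\dot N_2-D_2$ turns Eq. (B4) into a quadratic equation for $\dot u$, whose coefficients depend on $t$, $N_1$ and $u$. If its roots are distinct at $t=0$, each defines a locally unique solution $(N_1,u)$. Every candidate history is analytic and initially agrees with one of these, so there are at most two.

For a focused probe, differentiating the signal gives

$$c\,\dot u=\frac{\dot N_2+\widetilde\Gamma N_2}{N_2+\widetilde N}-\frac{\dot A}{A}.$$

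Together with Eq. (B4) and the population equations, this is a closed first-order system for $(N_1,N_2,\widetilde N,u,W)$. Its only unknown initial value is $W(0)$.

## Appendix C: Half-lives and bounds

### 1. Half-lives

By Eq. (A5), $d(1/N)/dt=R$ is nonincreasing, so $t_2\ge2t_1$. Set $m=\log_2(t_2/t_1)\ge1$. The values of $N^{-m}$ at the times $0$, $t_1$ and $t_1+t_2$ then lie on a straight line. By Rolle's theorem $d^2(N^{-m})/dt^2=0$ at an intermediate time. At that time $\nu=m+1$, and Eq. (11) gives Eq. (12).

Now let $z=\sqrt r$ and $w=\ln(R_0/R)$. Equations (2) and (A5) give

$$z\frac{dT}{dz}=T-\frac{\varepsilon}{3k_B},\qquad w=6\int_0^\ell h^2\,d\ell',\qquad R_0N_0t=\int_1^re^{w}\,dr'. \tag{C1}$$

For constant $\varepsilon=3k_BT_*$ we have $R\propto T^{-3}e^{-3T_*/T}$, and Eq. (13) follows. In this case

$$h=\frac12\,\frac{(T_0-T_*)z}{T_*+(T_0-T_*)z},$$

which is positive for $0<T_*<T_0$ and strictly decreasing in $T_*$ at each $z$.

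Compare two values $T_*<T_*'$, with functions $w$ and $w'$. The ratio $e^{w}/e^{w'}$ is strictly increasing in $r$. It is therefore larger everywhere on $(2,4)$ than anywhere on $(1,2)$. It follows that

$$\frac{t_2}{t_1}=\frac{\int_2^4e^w\,dr}{\int_1^2e^w\,dr}$$

is strictly larger for the smaller value $T_*$. This proves the monotonicity used in Sec. IV.

### 2. Lower bound

Differentiating the first of Eqs. (C1) gives

$$z\frac{d^2T}{dz^2}=-\frac1{3k_B}\frac{d\varepsilon}{dT}\frac{dT}{dz}.$$

Since $d\varepsilon/dT\ge0$, the function $T(z)$ is concave if the cloud heats and convex if it cools. The chord joining the end values of $T/T_0$ is $1+2h_0(z-1)$.

For heating, $h\le1/2$ implies $\tau\le\sqrt\rho$, so $0\le2h_0\le1$. Concavity and Bernoulli's inequality give

$$T/T_0\ge1+2h_0(z-1)\ge z^{2h_0}.$$

For cooling, $h_0<0$ and both inequalities are reversed. In either case $|u|\ge|h_0|\ell$. The Cauchy–Schwarz inequality now gives

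$$w\ge6u^2/\ell\ge6h_0^2\ell.$$

Inserting this in the last of Eqs. (C1) proves Eq. (15).

### 3. Upper bound

For heating, $0\le h\le1/2$, so

$$w=6\int_0^u h\,du'\le3u\le3\min(\ell/2,\ \ln\tau).$$

Hence

$$R_0N_0t_f\le\int_1^{\tau^2}r^{3/2}\,dr+\tau^3(\rho-\tau^2),$$

which is Eq. (16).

## Appendix D: Incomplete rethermalization

This appendix is perturbative. We expand the Boltzmann equation in the two-body loss coefficients at an arbitrary elastic collision rate, with $\Gamma_i=\eta=0$. The gas starts in equilibrium, and $3Nk_BT$ denotes its total energy.

Write $f_i=f_i^0(1+\varphi_i)$ and use the inner product $\langle g,g'\rangle=\sum_i\int f_i^0g_ig_i'$. Let $\lambda_i$ be the initial loss rate of an atom at a given point in phase space. To first order,

$$\dot\varphi=\mathcal L\varphi-\lambda,\qquad \Omega=\Omega_0+\langle\lambda,\varphi\rangle.$$

Here $\mathcal L$ describes motion in the trap and linearized elastic collisions. It satisfies $\langle g,\mathcal Lg\rangle\le0$. Both $\mathcal L$ and its adjoint annihilate the component indicator functions and $H-3k_BT_0$.

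These conserved functions are mutually orthogonal, with squared norms $N_i$ and $3N(k_BT_0)^2$. Their overlaps with $\lambda$ are $-\dot N_i$ and $-3Nk_B\dot T$, evaluated at $t=0$. The projection $\lambda_\parallel$ of $\lambda$ onto their span therefore has

$$\|\lambda_\parallel\|^2=\sum_i\dot N_i^2/N_i+3N\dot u^2.$$

Let $\lambda_\perp=\lambda-\lambda_\parallel$. Then $\varphi=-t\lambda_\parallel-\chi$, where $\dot\chi=\mathcal L\chi+\lambda_\perp$ and $\chi(0)=0$. Integrating $\dot N=-2\Omega$ gives, through second order,

$$N(t)=N_0-2\Omega_0t+\|\lambda_\parallel\|^2t^2+X(t),\qquad X=2\int_0^t\langle\lambda_\perp,\chi\rangle\,dt'.$$

The $t^2$ term is exactly that required by Eq. (4). The correction is nonnegative, because $d\|\chi\|^2/dt\le2\langle\lambda_\perp,\chi\rangle$ implies $X\ge\|\chi\|^2$.

If the correlation $\langle\lambda_\perp,e^{t\mathcal L}\lambda_\perp\rangle$ is bounded by $\|\lambda_\perp\|^2e^{-t/t_{\rm th}}$, then $X\le2\|\lambda_\perp\|^2t_{\rm th}t$. To this order, incomplete rethermalization can only increase the accumulated curvature of the decay, and its size relative to the $t^2$ term is bounded by a multiple of $t_{\rm th}/t$.
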